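\documentclass[10pt, reqno, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[An Elementary Proof that $\Bir(X)$ Detects Rationality]
{An Elementary Proof that $\Bir(X)$ Detects Rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
	Regeta, Urech, and van Santen proved that an irreducible variety $X$ is
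	rational if $\Bir(X)$ is abstractly isomorphic to a Cremona group. We give a
	short proof that needs only textbook field theory.

	The same argument recovers the function field of any ruled variety from its
	group of birational transformations, which is a theorem of Chen, Esser,
	Regeta, Urech, and van Santen.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\kk$ be an uncountable algebraically closed field of characteristic zero,
for example $\kk = \CC$. How much of an irreducible variety $X$ over $\kk$ can be
read off from the abstract group $\Bir(X)$ of its birational transformations?
Regeta, Urech, and van Santen showed that this group recognizes projective space.
The purpose of this note is to give an elementary proof of their theorem:

\begin{theorem}[{\cite[Theorem~1.1]{RUS24}}]
	\label{Thm.Rational}
	Let $n \geq 1$ and let $X$ be an irreducible variety of arbitrary dimension.
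	If the groups $\Bir(X)$ and $\Bir(\PP^n)$ are isomorphic, then $X$ is
	rational of dimension $n$.
\end{theorem}

The case $\dim X \leq n$ goes back to Cantat \cite{Ca14}, see also \cite{CX18}.
It is also shown in \cite[Theorem~1.2]{RUS24} that $\Bir(X)$ detects ruledness.
Chen, Esser, Regeta, Urech, and van Santen later found a common strengthening of
the two results, and our argument gives it at no extra cost:

\begin{theorem}[{\cite[Theorem~1.2]{CERUS25}}]
	\label{Thm.Ruled}
	Let $X$ and $Y$ be irreducible varieties. If the groups $\Bir(X)$ and
	$\Bir(\PP^1 \times Y)$ are isomorphic, then there are a variety $Z$ such that
	$X$ is birational to $\PP^1 \times Z$, and a field isomorphism
	$\kk(Y) \to \kk(Z)$ that maps $\kk$ onto $\kk$.
\end{theorem}

The main difficulty in both theorems is to prove that a group isomorphism sends a
translation to a translation. In \cite{RUS24} this rests on the theory of the
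Zariski topology of $\Bir(X)$ from \cite{RUS25}, on a Rosenlicht theorem for
infinite-dimensional groups, on Weil's regularization theorem, on the structure
of commutative algebraic groups, and on a descent theorem for unipotent elements.
The proof in \cite{CERUS25} builds on this work and adds the isomorphism theory
of linear groups. We use none of these tools. In particular, no topology on
$\Bir(X)$, no quotient variety and no theory of algebraic groups appears below.
The results of \cite{RUS24} on Borel subgroups are a separate matter and are not
treated here.

\subsection*{Outline of the proofs and structure of the article}
A group isomorphism $\Bir(\PP^1 \times Y) \to \Bir(X)$ gives an action of the
abstract group $\kk \rtimes \kk^\ast$ on $X$. Write $u_\mu$ for the image of the
translation by $\mu \in \kk$. After some preparations in
Section~\ref{Sec.Prelim}, the proof has three steps.

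In Section~\ref{Sec.Coordinate} we apply a derivation of the \emph{base field} to
the coefficients of our birational maps. This produces rational vector fields on
$X$, which we view as functions on the cotangent bundle. Linear algebra then
yields one such function $y$ and a field homomorphism $\chi \colon \kk \to \kk$
with $u_\mu \cdot y = y + \chi(\mu)$. This is the main new step, and it takes the
place of the existence theorem for unipotent elements \cite[Theorem~6.1]{RUS24}.

In Section~\ref{Sec.Translation} we apply automorphisms of the base field
instead. As $u_\mu$ is determined by the scalar $\chi(\mu)$, it depends rationally
on this scalar. A comparison of two coefficients then shows that $u_1$ is a
translation along a ruling of $X$.

In Section~\ref{Sec.Char} we recover the function field of the base of a ruling
from a single translation, and we deduce both theorems.

The plan of following the translations under the action of the torus and of
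passing to their normalizer is taken from \cite{RUS24, CERUS25}, and so is the
use of divisibility to recognize constants. Several other devices are classical.
The cocycle $\ell$ in Section~\ref{Sec.Coordinate} is a form of Kolchin's
logarithmic derivative \cite{Ko73}, and Lemma~\ref{Lem.Finite} is an analogue of
the Kolchin--Ostrowski theorem \cite{Ko68}. Extracting a field homomorphism from
an abstract group homomorphism is in the spirit of Borel and Tits \cite{BT73}.
The comparison of coefficients in Section~\ref{Sec.Translation} is standard in
difference algebra, see \cite{Ka81}.

\section{Notation and preliminary results}
\label{Sec.Prelim}

By a \emph{function field} we mean a finitely generated extension of $\kk$. We
identify $\Bir(X)$ with $\Aut_\kk(\kk(X))$ via $g \mapsto (g^{-1})^\ast$. The
fixed field of a set $S$ of automorphisms of a field $M$ is denoted by $M^S$.

We use the following standard facts, see e.g.~\cite[Ch.~V, VI, VIII]{La02}. A
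subextension of a finitely generated field extension is finitely generated. For
every subfield $\kk_0 \subseteq \kk$, the fixed field of $\Aut(\kk/\kk_0)$ is
$\kk_0$. If $s \in \kk$ is transcendental over $\kk_0$, then there are
$\tau \in \Aut(\kk/\kk_0)$ with $\tau(s) = s+1$ and a derivation
$\partial \in \Der_{\kk_0}(\kk)$ with $\partial(s) = 1$.

\subsection{Preliminary results on function fields}
The first lemma is well known, compare \cite[Lemma~2.1]{CERUS25}.

\begin{lemma}
	\label{Lem.Constants}
	Every ring homomorphism from $\kk$ to a function field $F$ has its image in
	$\kk$.
\end{lemma}

\begin{proof}
	An element $f$ of the image has an $m$-th root in $F$ for every $m \geq 1$.
	If $f \notin \kk$, then $f$ is transcendental over $\kk$, so this root has
	degree $m$ over $\kk(f)$. This is impossible for large $m$, because the
	algebraic closure of $\kk(f)$ in $F$ is finite over $\kk(f)$.
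\end{proof}

\begin{lemma}
	\label{Lem.Countable}
	Let $M$ be a function field. Every subgroup $H \subseteq \Aut_\kk(M)$ has a
	countable subset $S$ with $M^S = M^H$.
\end{lemma}

\begin{proof}
	Choose a countable $S_0 \subseteq H$ for which the transcendence degree of
	$M^{S_0}$ over $\kk$ is minimal. If the lemma fails, we can add one element
	at a time and get $S_0 \subseteq S_1 \subseteq \cdots$ in $H$ with
	$M^{S_0} \supsetneq M^{S_1} \supsetneq \cdots$. Let $S = \bigcup_i S_i$. By
	minimality, $M^{S_0}$ is algebraic, and hence finite, over $M^S$. But a finite
	extension contains no infinite strictly decreasing chain of fields.
\end{proof}

\subsection{Vector fields and fields of definition}
\label{Subsec.Definition}
Let $L$ be a function field. Fix a transcendence basis $x_1, \ldots, x_d$ over
$\kk$ and a primitive element $\theta$ of $L$ over $\kk(x_1, \ldots, x_d)$, say
of degree $e$. The rational vector fields form the $L$-vector space
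$\Der_\kk(L)$ with basis $\xi_i = \partial/\partial x_i$. Let
\[
	M = L(\xi_1, \ldots, \xi_d)
\]
be the fraction field of its symmetric algebra over $L$, i.e.~the function field
of the cotangent bundle. An automorphism $g$ of $L$ with $g(\kk) = \kk$ acts
semilinearly on $\Der_\kk(L)$ by $D \mapsto g D g^{-1}$, and therefore it acts
on the field $M$. We write this action as $g \cdot y$.

Every $f \in L$ has a unique expression $f = \sum_{j=0}^{e-1} (p_j/q_j)\theta^j$,
where $p_j, q_j \in \kk[x_1, \ldots, x_d]$ are coprime and $q_j$ is monic for the
lexicographic order. The \emph{coefficients of $f$} are those of the $p_j$ and
$q_j$. We call $\kk_0 \subseteq \kk$ a \emph{field of definition} if it is a
subfield containing the coefficients of $\theta^e$. In this case we extend each
$\sigma \in \Aut(\kk/\kk_0)$ to an automorphism of $L$ that fixes
$x_1, \ldots, x_d, \theta$, and each $\partial \in \Der_{\kk_0}(\kk)$ to a
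derivation of $L$ that kills these elements. By uniqueness of the expression
above, $\sigma$ fixes $f$ if and only if it fixes the coefficients of $f$. Hence,
\begin{equation}
	\label{Eq.Fixed}
	L^{\Aut(\kk/\kk_0)} = \kk_0(x_1, \ldots, x_d, \theta) \, .
\end{equation}
Similarly, $\partial$ kills $f$ if and only if it kills the coefficients of $f$.
Indeed, $\partial(f) = 0$ gives $q_j \partial(p_j) = p_j \partial(q_j)$, so $q_j$
divides $\partial(q_j)$. As $q_j$ is monic, this forces $\partial(q_j) = 0$ and
then $\partial(p_j) = 0$.

\begin{lemma}
	\label{Lem.Definition}
	Let $S \subseteq \Aut_\kk(L)$ be countable and let $y \in M$. There is a
	countable, algebraically closed field of definition $\kk_0$ such that:
	\begin{enumerate}
		\item \label{Lem.Definition1}
		all $\sigma \in \Aut(\kk/\kk_0)$ fix $y$ and commute with $S$;
		\item \label{Lem.Definition2}
		all $\partial \in \Der_{\kk_0}(\kk)$ commute with $S$, and only countably
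		many elements of $\Aut_\kk(L)$ commute with all these $\partial$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Write $y$ as a rational function in $\xi_1, \ldots, \xi_d$ over $L$. Take a
	countable, algebraically closed field of definition $\kk_0$ that contains the
	coefficients of the finitely many elements of $L$ in this expression, and
	those of $g(x_1), \ldots, g(x_d), g(\theta)$ for all $g \in S$. Since $\sigma$
	fixes the $\xi_i$, it fixes $y$. For $g \in S$, the maps $g^{-1} \sigma g$ and
	$\sigma$ agree on $\kk$ and on $x_1, \ldots, x_d, \theta$, so they are equal.
	The same applies to $g^{-1} \partial g$ and $\partial$.

	If $g \in \Aut_\kk(L)$ commutes with all $\partial$, then all $\partial$ kill
	$g(x_1), \ldots, g(x_d), g(\theta)$. So the coefficients of these elements lie
	in $\kk_0$, which leaves countably many choices for $g$.
\end{proof}

\section{A coordinate for the translations}
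\label{Sec.Coordinate}

In this section and the next, $L$ and $M$ are as in
Subsection~\ref{Subsec.Definition}, and we fix an injective homomorphism of
abstract groups $\kk \rtimes \kk^\ast \to \Aut_\kk(L)$. Thus, we have commutative
subgroups $U = \{ u_\mu \mid \mu \in \kk \}$ and
$T = \{ t_\lambda \mid \lambda \in \kk^\ast \}$ with
\[
	u_\mu u_{\mu'} = u_{\mu + \mu'} \, , \qquad
	t_\lambda t_{\lambda'} = t_{\lambda \lambda'} \, , \qquad
	t_\lambda u_\mu t_\lambda^{-1} = u_{\lambda \mu} \, .
\]
Our first aim is to find a function on which $U$ acts by adding constants.

\begin{proposition}
	\label{Prop.Coordinate}
	There are $y \in M$ and a field homomorphism $\chi \colon \kk \to \kk$ such
	that $u_\mu \cdot y = y + \chi(\mu)$ for all $\mu \in \kk$.
\end{proposition}

Let $F = M^U$, and let $\Phi$ be the set of all maps $\varphi \colon \kk \to F$
for which there is $y \in M$ with
\[
	u_\mu \cdot y = y + \varphi(\mu) \quad \text{for all $\mu \in \kk$} \, .
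\]
Then $\Phi$ is an $F$-vector space, and its elements are additive maps. For
$\lambda \in \kk$ and any map $\varphi \colon \kk \to F$, define
$\varphi^\lambda(\mu) = \varphi(\lambda \mu)$. We will obtain $\chi$ as a common
eigenvector in $\Phi$ of the $F$-linear operators
$\varphi \mapsto \varphi^\lambda$. This takes three lemmas.

\begin{lemma}
	\label{Lem.Finite}
	The $F$-vector space $\Phi$ is finite-dimensional.
\end{lemma}

\begin{proof}
	Let $\varphi_1, \ldots, \varphi_r \in \Phi$ be linearly independent, with
	corresponding $y_1, \ldots, y_r \in M$. The image of
	$(\varphi_1, \ldots, \varphi_r) \colon \kk \to F^r$ is a subgroup that spans
	$F^r$. So it contains the $\ZZ$-span of a basis, and no non-zero polynomial
	over $M$ vanishes on it. Suppose that $P(y_1, \ldots, y_r) = 0$ for a
	polynomial $P$ over $F$. Applying $u_\mu$ gives
	$P(y_1 + \varphi_1(\mu), \ldots, y_r + \varphi_r(\mu)) = 0$ for all $\mu$,
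	whence $P = 0$. Therefore, $r$ is at most the transcendence degree of $M$
	over $\kk$.
\end{proof}

The second lemma is an algebraic way of letting $m$ tend to infinity in
$m/(a+m)$.

\begin{lemma}
	\label{Lem.Limit}
	Let $\psi \colon \kk \to F$ be a map and let $a \in \kk \setminus \ZZ$. If
	$\psi^{1/(a+m)} \in \Phi$ for all $m \in \ZZ$, then $\psi \in \Phi$.
\end{lemma}

\begin{proof}
	The maps $\varphi_m = \psi^{1/(a+m)}$ are additive, so
	$\varphi_m(a\mu) = \psi(\mu) - m \varphi_m(\mu)$. By Lemma~\ref{Lem.Finite}
	there is a relation $\sum_{m \in I} f_m \varphi_m = 0$ with $f_m \in F^\ast$
	and $I \subseteq \ZZ$ finite and non-empty. Take one with $I$ minimal.
	Evaluating it at $a \mu$ for all $\mu$ yields
	\[
		\Big( \sum_{m \in I} f_m \Big) \psi
		= \sum_{m \in I} m f_m \varphi_m \in \Phi \, .
	\]
	It remains to see that $\sum f_m \neq 0$. Otherwise $I$ has at least two
	elements, and for $m_0 \in I$ we get the shorter non-trivial relation
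	$\sum (m - m_0) f_m \varphi_m = 0$.
\end{proof}

\begin{lemma}
	\label{Lem.Derivation}
	For every finite subset $\Lambda \subseteq \kk^\ast$ there is a non-zero
	$\psi \in \Phi$ such that $\psi^\lambda \in \Phi$ for all
	$\lambda \in \Lambda$.
\end{lemma}

\begin{proof}
	By Lemma~\ref{Lem.Countable} there are countable subsets $S_U \subseteq U$ and
	$S_T \subseteq T$ with $M^{S_U} = M^U$ and $M^{S_T} = M^T$. Since $U$ is
	uncountable, Lemma~\ref{Lem.Definition}\eqref{Lem.Definition2} provides a
	derivation $\partial$ of $L$ with $\partial(\kk) \subseteq \kk$ that commutes
	with
	\[
		S = S_U \cup S_T \cup \{ u_1 \} \cup
		\{ t_\lambda \mid \lambda \in \Lambda \} \, ,
	\]
	but not with all of $U$. For $g \in \Aut_\kk(L)$, the derivation
	\[
		\ell(g) = g \partial g^{-1} - \partial
	\]
	vanishes on $\kk$, so it is an element of $\Der_\kk(L) \subseteq M$. We have
	\begin{equation}
		\label{Eq.Cocycle}
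		\ell(gh) = \ell(g) + g \cdot \ell(h) \, ,
		\qquad \text{and} \qquad
		\ell(g h g^{-1}) = g \cdot \ell(h) \quad \text{if $g \in S$} \, .
	\end{equation}
	As $U$ and $T$ are commutative, the second formula shows that $S_U$ fixes
	$\ell(U)$ and $S_T$ fixes $\ell(T)$ pointwise. Hence, $\ell(U) \subseteq F$
	and $\ell(T) \subseteq M^T$.

	Since $T$ normalizes $U$, it preserves $F$. So for $a \in \kk$ we may define
	$\psi_a \colon \kk \to F$ by $\psi_a(0) = 0$ and
	$\psi_a(\mu) = t_\mu \cdot \ell(u_a)$ for $\mu \neq 0$. From
	\eqref{Eq.Cocycle} and $\ell(u_1) = 0$ we obtain
	\begin{equation}
		\label{Eq.Psi}
		\psi_{a+m} = \psi_a \quad \text{for $m \in \ZZ$} \, ,
		\qquad
		\psi_a^\lambda = \psi_{\lambda a} \quad \text{for $\lambda \in \Lambda$} \, .
	\end{equation}
	Let $a \neq 0$ and put $E_a = \ell(t_a^{-1}) \in M^T$. Applying $\ell$ to
	$u_1 t_a^{-1} = t_a^{-1} u_a$ gives
	$u_1 \cdot E_a = E_a + t_a^{-1} \cdot \ell(u_a)$. We let $t_\mu$ act on this
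	equation and use $t_\mu u_1 = u_\mu t_\mu$ to get
	\begin{equation}
		\label{Eq.Euler}
		u_\mu \cdot E_a = E_a + \psi_a(\mu / a) \, .
	\end{equation}
	This also holds for $\mu = 0$. Thus, $\psi_a^{1/a} \in \Phi$ for all
	$a \neq 0$.

	For $a \notin \ZZ$ and $m \in \ZZ$ it follows that
	$\psi_a^{1/(a+m)} = \psi_{a+m}^{1/(a+m)} \in \Phi$, so $\psi_a \in \Phi$ by
	Lemma~\ref{Lem.Limit}. For $a \in \ZZ$ we have $\psi_a = \psi_0 = 0$. Hence,
	all $\psi_a$ lie in $\Phi$. Choose $a$ with $\ell(u_a) \neq 0$. By
	\eqref{Eq.Psi}, $\psi = \psi_a$ has the required properties.
\end{proof}

\begin{example}
	Let $L = \kk(z)$, $u_\mu(z) = z + \mu$, $t_\lambda(z) = z/\lambda$ and
	$\partial(z) = 0$. With $\xi = d/dz$ we find $\ell(u_a) = -\partial(a) \xi$
	and $E_a = -a^{-1} \partial(a) z \xi$. So \eqref{Eq.Euler} describes how a
	translation moves the Euler vector field $z\xi$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{Prop.Coordinate}]
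	The intersection of the subspaces
	$\{ \varphi \in \Phi \mid \varphi^\lambda \in \Phi \}$, $\lambda \in \kk^\ast$,
	is already the intersection of finitely many of them by
	Lemma~\ref{Lem.Finite}. So it is non-zero by Lemma~\ref{Lem.Derivation}. It is
	stable under all operators $\varphi \mapsto \varphi^\lambda$. Let
	$\Psi \subseteq \Phi$ be a minimal non-zero stable subspace.

	Since the elements of $\Psi$ are additive, these operators define a ring
	homomorphism $\chi \colon \kk \to \End_F(\Psi)$. The $F$-algebra $F'$
	generated by its image is commutative, and $\Psi$ is a faithful simple
	$F'$-module. Hence, $F'$ is a field. It is finite over $F$ and thus a function
	field. By Lemma~\ref{Lem.Constants}, each $\chi(\lambda)$ is a scalar in
	$\kk \subseteq F$. For a non-zero $\varphi \in \Psi$ we get
	$\varphi(\lambda) = \varphi^\lambda(1) = \chi(\lambda) \varphi(1)$. Therefore,
	$\varphi(1) \neq 0$ and $\chi = \varphi / \varphi(1) \in \Phi$.
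\end{proof}

\section{Recognition of translations}
\label{Sec.Translation}

We keep the setting of Section~\ref{Sec.Coordinate} and write $u = u_1$. The
function $y$ lives on the cotangent bundle. Under a purely group theoretical
assumption, we now derive from it a ruling of the variety itself.

\begin{proposition}
	\label{Prop.Translation}
	Assume that every automorphism of the group $\Aut_\kk(L)$ that fixes $u$ maps
	$U$ into itself. Then $L = L^u(z)$ for some $z$ that is transcendental over
	$L^u$ and satisfies $u(z) = z + 1$.
\end{proposition}

\begin{proof}
	Take $y$ and $\chi$ from Proposition~\ref{Prop.Coordinate}, and take $\kk_0$
	from Lemma~\ref{Lem.Definition} for $y$ and $S = \{u\}$. Put
	$\Gamma = \Aut(\kk/\kk_0)$ and $L_0 = L^\Gamma$. Then $u(L_0) = L_0$, and
	$L = \kk(L_0)$ by \eqref{Eq.Fixed}. Conjugation by $\sigma \in \Gamma$ is an
	automorphism of $\Aut_\kk(L)$ that fixes $u$, so
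	$\sigma u_\mu \sigma^{-1} = u_{\mu'}$ for some $\mu' \in \kk$. Letting both
	sides act on $y$ shows that
	\begin{equation}
		\label{Eq.Galois}
		\chi(\mu') = \sigma(\chi(\mu)) \, .
	\end{equation}

	As $\chi$ is injective and $\kk_0$ is countable, we can fix $\mu$ such that
	$s = \chi(\mu) \notin \kk_0$. Let $v = u_\mu$. By \eqref{Eq.Galois}, $v$
	commutes with $\Aut(\kk/\kk_0(s))$. Applying \eqref{Eq.Fixed} to $\kk_0(s)$,
	we get $v(L_0) \subseteq L_0(s)$. Next, choose $\tau \in \Gamma$ with
	$\tau(s) = s+1$. Since $\chi(\mu + 1) = s + 1$, equation~\eqref{Eq.Galois}
	gives $\tau v = u v \tau$. So $\rho = \tau^{-1} u$ fixes $v(L_0)$ pointwise,
	i.e.
	\begin{equation}
		\label{Eq.Invariant}
		v(L_0) \subseteq L_0(s)^\rho \, .
	\end{equation}
	Here $s$ is transcendental over $L_0$, because its $\tau$-orbit is infinite.
	Moreover, $\rho$ acts on $L_0$ as $u$, and $\rho(s) = s - 1$.

	Write an element of $L_0(s)^\rho$ in lowest terms with monic denominator. By
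	uniqueness, the numerator and the denominator are $\rho$-invariant. If all
	$\rho$-invariant polynomials in $L_0[s]$ were constant, then
	\eqref{Eq.Invariant} would give $L = \kk(v(L_0)) \subseteq L^u$, whereas
	$u \neq \id$. Hence, there is a $\rho$-invariant polynomial
	\[
		c_0 s^m + c_1 s^{m-1} + \cdots + c_m \in L_0[s]
		\qquad \text{with $m \geq 1$ and $c_0 \neq 0$} \, .
	\]
	Its two highest coefficients satisfy $u(c_0) = c_0$ and
	$u(c_1) = c_1 + m c_0$. So $z = c_1/(m c_0) \in L_0$ satisfies $u(z) = z+1$,
	and $s + z$ is $\rho$-invariant. Expanding in powers of $s+z$, we see that the
	$\rho$-invariant polynomials lie in $L_0^u[s+z] \subseteq L^u(z)$. Now
	\eqref{Eq.Invariant} yields $L = \kk(v(L_0)) \subseteq L^u(z)$. Finally, $z$
	is transcendental over $L^u$, because its $u$-orbit is infinite.
\end{proof}

\section{Characterization of rational and ruled varieties}
\label{Sec.Char}

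It remains to recover the base of a ruling from the group. The resulting
proposition is used twice, since it also verifies the assumption of
Proposition~\ref{Prop.Translation}.

\subsection{Reconstruction of the base}
Let $K$ be a function field and let $z$ be a variable. For $b \in K$ and
$a \in K^\ast$ define $K$-automorphisms of $K(z)$ by $\varepsilon_b(z) = z + b$
and $\delta_a(z) = z/a$. We extend $\gamma \in \Aut_\kk(K)$ to $K(z)$ by
$\gamma(z) = z$. Then
\[
	\delta_a \varepsilon_b \delta_a^{-1} = \varepsilon_{ab} \, , \qquad
	\gamma \varepsilon_b \gamma^{-1} = \varepsilon_{\gamma(b)} \, , \qquad
	\gamma \delta_a \gamma^{-1} = \delta_{\gamma(a)} \, .
\]
Let $\Tr_K = \{ \varepsilon_b \mid b \in K \}$ be the group of translations.

\begin{proposition}
	\label{Prop.Base}
	Let $K, K'$ be function fields and let
	$\Xi \colon \Aut_\kk(K(z)) \to \Aut_\kk(K'(z))$ be a group isomorphism with
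	$\Xi(\varepsilon_1) = \varepsilon_1$. Then there is a field isomorphism
	$\alpha \colon K \to K'$ such that $\alpha(\kk) = \kk$ and
	$\Xi(\varepsilon_b) = \varepsilon_{\alpha(b)}$ for all $b \in K$.
\end{proposition}

\begin{lemma}
	\label{Lem.Normal}
	Let $A$ be the additive or the multiplicative group of $K$. Then $A$ is the
	largest commutative normal subgroup of $A \rtimes \Aut_\kk(K)$.
\end{lemma}

\begin{proof}
	Let $g$ be an element of a commutative normal subgroup, and let $\gamma$ be
	its image in $\Aut_\kk(K)$. For $b \in A$, the commutator of $g$ and $b$ lies
	in $A$ and commutes with $g$, so it is fixed by $\gamma$. Write
	$b' = \gamma(b)$ and $b'' = \gamma(b')$. In the additive case we get
	\begin{equation}
		\label{Eq.Second}
		b'' + b = 2 b' \quad \text{for all $b \in K$} \, .
	\end{equation}
	In the multiplicative case we get $b'' b = (b')^2$ for all $b \in K$, and
	subtracting this from the same identity for $b + 1$ gives \eqref{Eq.Second}
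	again. Using \eqref{Eq.Second} for $b^2$ and for $b$, we find
	\[
		(b'' - b)^2 = 2 \big( (b'')^2 + b^2 \big) - (b'' + b)^2
		= 4 (b')^2 - 4 (b')^2 = 0 \, .
	\]
	Hence $b'' = b$, so $b' = b$ by \eqref{Eq.Second}. Thus, $\gamma = \id$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop.Base}]
	The fixed field of $\varepsilon_1$, and of $\Tr_K$, is $K$. If $g$ commutes
	with $\varepsilon_1$, then $g(K) = K$, and $g(z) - z$ is fixed by
	$\varepsilon_1$. So the centralizer of $\varepsilon_1$ is
	$\Tr_K \rtimes \Aut_\kk(K)$, and likewise for $K'$. Lemma~\ref{Lem.Normal}
	gives $\Xi(\Tr_K) = \Tr_{K'}$. Hence,
	$\Xi(\varepsilon_b) = \varepsilon_{\alpha(b)}$ for an additive bijection
	$\alpha \colon K \to K'$ with $\alpha(1) = 1$.

	If $g$ normalizes $\Tr_K$, then $g(K) = K$ and
	$\varepsilon_1 g = g \varepsilon_b$ for some $b \in K^\ast$. Then
	$g(z) - g(b) z$ is fixed by $\varepsilon_1$, so it lies in $K$. Thus, the
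	normalizer of $\Tr_K$ is $\Tr_K \rtimes (K^\ast \rtimes \Aut_\kk(K))$, where
	$K^\ast$ is embedded by $a \mapsto \delta_a$. Dividing by the translations,
	$\Xi$ induces an isomorphism
	\[
		K^\ast \rtimes \Aut_\kk(K) \to (K')^\ast \rtimes \Aut_\kk(K') \, ,
	\]
	which maps $K^\ast$ onto $(K')^\ast$ by Lemma~\ref{Lem.Normal}. So for
	$a \in K^\ast$ there is $c \in (K')^\ast$ with
	$\Xi(\delta_a) \in \Tr_{K'} \delta_c$. Applying $\Xi$ to
	$\delta_a \varepsilon_b \delta_a^{-1} = \varepsilon_{ab}$ gives
	$\alpha(ab) = c \, \alpha(b)$ for all $b \in K$, and $b = 1$ shows that
	$c = \alpha(a)$. Therefore, $\alpha$ is a field isomorphism.
	Lemma~\ref{Lem.Constants}, applied to $\alpha$ and $\alpha^{-1}$, gives
	$\alpha(\kk) = \kk$.
\end{proof}

\subsection{The proofs of Theorem~\ref{Thm.Rational} and Theorem~\ref{Thm.Ruled}}

\begin{proof}[Proof of Theorem~\ref{Thm.Ruled}]
	Let $K = \kk(Y)$ and $L = \kk(X)$, and let
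	$\Xi \colon \Aut_\kk(K(z)) \to \Aut_\kk(L)$ be a group isomorphism. The
	elements $u_\mu = \Xi(\varepsilon_\mu)$, $\mu \in \kk$, and
	$t_\lambda = \Xi(\delta_\lambda)$, $\lambda \in \kk^\ast$, define an embedding
	of $\kk \rtimes \kk^\ast$ as in Section~\ref{Sec.Coordinate}.

	By Proposition~\ref{Prop.Base} with $K' = K$, every automorphism of the group
	$\Aut_\kk(K(z))$ that fixes $\varepsilon_1$ preserves
	$\{ \varepsilon_\mu \mid \mu \in \kk \}$. Transported by $\Xi$, this is the
	assumption of Proposition~\ref{Prop.Translation}. Hence, we may write
	$L = K'(z)$ with $K' = L^{u_1}$ in such a way that
	$\Xi(\varepsilon_1) = \varepsilon_1$. A second application of
	Proposition~\ref{Prop.Base} gives a field isomorphism
	$\alpha \colon K \to K'$ with $\alpha(\kk) = \kk$. Any variety $Z$ with
	function field $K'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.Rational}]
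	Apply Theorem~\ref{Thm.Ruled} to $Y = \PP^{n-1}$, and let
	$\alpha \colon \kk(y_1, \ldots, y_{n-1}) \to \kk(Z)$ be the resulting field
	isomorphism. As $\alpha(\kk) = \kk$, the elements
	$\alpha(y_1), \ldots, \alpha(y_{n-1})$ are algebraically independent over
	$\kk$ and generate $\kk(Z)$ over $\kk$. So $Z$ is birational to $\PP^{n-1}$,
	and $X$ is birational to $\PP^n$.
\end{proof}

\end{document}
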